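\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Sy}{\mathbf S}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[The linearized non-cutoff Kac operator]
{A short proof of the spectral and phase space structure of the linearized
non-cutoff Kac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Morimoto, Pravda-Starov and Xu proved that the linearized non-cutoff Kac
operator is diagonal in the Hermite basis, and that its Weyl symbol has a complete
expansion in powers of the symbol of the harmonic oscillator. We give a short proof.
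Written with the tangent of the half angle, the collision integral is already a Weyl
quantization formula. The two parts of the linearized operator are second differences
of a single family of operators, and the expansion is read from a single Laplace
integral. The results on the radially symmetric Boltzmann operator follow from an
identity between collision integrals in the velocity variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann and Kac operators}
The density of a rarefied gas evolves by the Boltzmann equation
$\partial_tf+v\cdot\nabla_xf=Q(f,f)$. For Maxwellian molecules in dimension $d\ge2$,
\[
Q(g,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}b(n\cdot\sigma)
\big(g(w_*)f(w)-g(v_*)f(v)\big)\,d\sigma\,dv_*,
\]
where $b\ge0$ is supported in $[0,1]$ and
\[
n=\frac{v-v_*}{|v-v_*|},\qquad w=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
w_*=v+v_*-w.
\]
Write $\sigma=n\cos2\theta+\omega\sin2\theta$, with $0\le\theta\le\frac\pi4$ and
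$\omega$ a unit vector orthogonal to $n$. Let $B_\theta(g,f)(v)$ be the integral in
$v_*$ of the mean over $\omega$ of $g(w_*)f(w)$. In these coordinates,
\begin{equation}\label{Q}
Q(g,f)=2\int_0^{\pi/4}\beta(\theta)\,(B_\theta-B_0)(g,f)\,d\theta,\qquad
\beta(\theta)=|\Sp^{d-2}|\,|\sin2\theta|^{d-2}\,b(\cos2\theta).
\end{equation}
This is how $Q$ is understood when $\beta$ is singular at $0$. Throughout,
$\beta\ge0$ is even, integrable on $[\varepsilon,\frac\pi4]$ for every
$\varepsilon>0$, and satisfies the non-cutoff assumption\footnote{We write
$a\approx b$ when $a/b$ stays between two positive constants.}
\begin{equation}\label{noncut}
\beta(\theta)\approx|\theta|^{-1-2s}\quad\text{near }0,\qquad 0<s<1 .
\end{equation}

In Kac's model \cite{Kac}, a collision is the rotation
\begin{equation}\label{rot}
v'=v\cos\theta-v_*\sin\theta,\qquad v'_*=v\sin\theta+v_*\cos\theta .
\end{equation}
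The model itself has $v,v_*\in\R$. We allow $v,v_*\in\R^d$ for any $d\ge1$, which
does not change the proofs. With $G_\theta(g,f)(v)=\int_{\R^d}g(v'_*)f(v')\,dv_*$,
the Kac operator is the principal value of
$\int_{|\theta|\le\pi/4}\beta(\theta)(G_\theta-G_0)\,d\theta$, that is,
\begin{equation}\label{K}
K(g,f)=\int_0^{\pi/4}\beta(\theta)\,(G_\theta+G_{-\theta}-2G_0)(g,f)\,d\theta .
\end{equation}
For $f,g$ in the Schwartz space $\Sc(\R^d)$, the $\theta$-derivatives of
$g(v'_*)f(v')$ remain bounded in $\Sc(\R^{2d})$. The second difference in \eqref{K}
is therefore $O(\theta^2)$ in $\Sc(\R^d)$, and the integral converges in that space.
For $d=1$, \eqref{K} is the finite part used in \cite{LMPX}.

\subsection{The linearized operators}
Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Linearizing at $\mu$ gives $\K=\K_1+\K_2$,
where
\[
\K_1f=-\mu^{-1/2}K(\mu,\mu^{1/2}f),\qquad \K_2f=-\mu^{-1/2}K(\mu^{1/2}f,\mu).
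\]
The operator $\mathscr L=\mathscr L_1+\mathscr L_2$ is defined in the same way with
$Q$ in place of $K$.

For integrable cross sections, the eigenfunctions of these operators are classical:
see \cite{Kac,McKean} for $\K$ and \cite{WCU,Bob} for $\mathscr L$. Desvillettes
\cite{Des} showed that the singularity \eqref{noncut} makes the Kac equation
regularizing. Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX} identified the
operator responsible for this effect near equilibrium: $\K$ is a function of the
harmonic oscillator
\[
\HH=-\Delta_v+\frac{|v|^2}4,
\]
and its Weyl symbol has a complete expansion of order $s$. Other derivations of the
eigenvalues have appeared since, among them \cite[Lemma 2.1]{LMPX2} and, for the
cutoff Boltzmann operator, the Fock space approach of \cite{Karlin}. We know of no
other proof of the expansion of the symbol.

The proof in \cite{LMPX} passes to Fourier variables by Bobylev's formula, and
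returns to compute a distribution kernel and a symbol for each of $\K_1$, $\K_2$,
$\mathscr L_1$, $\mathscr L_2$. It recovers the spectrum from these symbols through
the Mehler formula of \cite{Hor} and an analytic continuation. The expansion is
obtained, once for $\K_1$ and once for $\mathscr L_1$, by integrating by parts and
estimating several integrals whose limits depend on the phase space variable.

We stay in the velocity variable. The half-angle form \eqref{cayley} of the rotation
\eqref{rot} turns the collision integral into the integral defining a Weyl operator.
This one computation serves for all four operators: $\K_2$ is obtained from $\K_1$
by shifting the angle by $\frac\pi2$, and $Q=K$ on radial functions. Neither
Bobylev's formula nor the Mehler formula is assumed, and the proof of the expansion
uses no spectral theory.

Several ingredients are borrowed. The half-angle relations are Cayley's
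parametrization of a rotation. Lemma \ref{mehler} amounts to Mehler's formula for
the Ornstein--Uhlenbeck semigroup, whose Weyl form is well known; see \cite{Hor}, or
\cite{NP} for a verification by comparison of kernels. The variable
$\tan^2\frac\theta2$ and the function $\kappa$ of Section \ref{secK1} occur in
\cite{LMPX}. The remainder estimate there is the usual proof of Watson's lemma
\cite[Chapter 3]{Olver}, and a similar Laplace integral gives the symbol of the
resolvent of $\HH$ in \cite{DK}. The Fourier counterpart of Lemma \ref{radial} is
known \cite{LX,LMPX}.

\section{Main results}

For $d=1$, the next two theorems contain Theorems 2.1--2.4 of \cite{LMPX}, in the
numbering of the arXiv version. The third contains the remaining statements
2.5--2.8. Formulas \eqref{exact} and \eqref{ck} are by-products of the present proof.

\subsection{The linearized Kac operator}
Let $\PP_k$ be the spectral projection of $\HH$ for the eigenvalue $k+\frac d2$ (see
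Section \ref{secH}). Set $\lambda_k=\lambda'_k-\lambda''_k$, where
\[
\lambda'_k=\int_{-\pi/4}^{\pi/4}\beta(\theta)(1-\cos^k\theta)\,d\theta,\qquad
\lambda''_k=\begin{cases}\displaystyle\int_{-\pi/4}^{\pi/4}\beta(\theta)\sin^k\theta\,d\theta
&\text{for even }k\ge2,\\ 0&\text{otherwise.}\end{cases}
\]
The finer results concern the cross section
\begin{equation}\label{model}
\beta(\theta)=\frac{|\cos\frac\theta2|}{|\sin\frac\theta2|^{1+2s}},
\end{equation}
and involve the constants
\[
c_0=\frac{2^{1+s}}s\,\Gamma(1-s),\qquad
d_0=\frac2{s\sin^{2s}\frac\pi8}=\frac{2^{1+s}(2+\sqrt2)^s}s .
\]

\begin{theorem}\label{spec}
Assume \eqref{noncut}. On $\Sc(\R^d)$,
\begin{gather*}
\K_1=\int_{-\pi/4}^{\pi/4}\beta(\theta)
\Big(1-(\sec\theta)^{d/2}e^{-\HH\ln\sec\theta}\Big)d\theta
=\sum_{k\ge1}\lambda'_k\PP_k,\\
\K_2=-\sum_{k\ge1}\lambda''_k\PP_k,\qquad 0\le-\K_2\le C\,2^{-\HH/2},\qquad
\K=\sum_{k\ge1}\lambda_k\PP_k .
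\end{gather*}
As $k\to\infty$, $\lambda_k\approx\lambda'_k\approx k^s$. The closures of $\K$ and
$\K_1$ in $L^2$ are non-negative self-adjoint operators with discrete spectrum and
with the same domain as $\HH^s$. Under \eqref{model},
\begin{equation}\label{exact}
\lambda_k=c_0\frac{k!}{\Gamma(k+1-s)}-d_0+O(2^{-k/2}).
\end{equation}
In particular $\lambda_k\sim c_0k^s$, and $\K-c_0(1+\HH)^s$ is bounded on $L^2$.
\end{theorem}

To describe the symbol, put
\[
q=|\xi|^2+\frac{|v|^2}4,\qquad \Lambda=1+q .
\]
The class $\Sy^m$ consists of the smooth functions $a$ on $\R^{2d}$ with
$|\partial_{v,\xi}^\gamma a|\le C_\gamma\Lambda^{m-|\gamma|/2}$ for all $\gamma$, and
$\Sy^{-\infty}=\bigcap_m\Sy^m$. The Weyl quantization of $a$ is
\begin{equation}\label{weyl}
a^wf(v)=\frac1{(2\pi)^d}\iint e^{i(v-y)\cdot\xi}\,
a\Big(\frac{v+y}2,\xi\Big)f(y)\,dy\,d\xi .
\end{equation}
The main theorem is the following.

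\begin{theorem}\label{main}
Assume \eqref{model}. Then $\K=l^w$ on $\Sc(\R^d)$ for a real symbol $l\in\Sy^s$,
and for every $N\ge0$,
\begin{equation}\label{expansion}
l\equiv c_0\Lambda^s-d_0+\sum_{k=1}^Nc_k\Lambda^{s-k}\mod\Sy^{s-N-1},
\end{equation}
where
\begin{equation}\label{ck}
c_k=-2^{1+s}\,\Gamma(k-s)\sum_{j=0}^k\binom{s+d-1}{j}\frac{2^{-j}}{(k-j)!}.
\end{equation}
The symbol of $\K_1$ has the same expansion, and that of $\K_2$ lies in
$\Sy^{-\infty}$.
\end{theorem}

\subsection{The linearized radially symmetric Boltzmann operator}
Let $\mathbf P$ be the orthogonal projection onto the span of $\mu^{1/2}$,
$v_1\mu^{1/2},\dots,v_d\mu^{1/2}$ and $|v|^2\mu^{1/2}$.

\begin{theorem}\label{boltz}
Let $d\ge2$, let $\beta$ be given by \eqref{Q} and satisfy \eqref{noncut}, and let
$f\in\Sc(\R^d)$ be radial. Then $\mathscr L_jf=\K_jf$ for $j=1,2$, so that the
formulas of Theorem \ref{spec} describe $\mathscr L_1f$ and $\mathscr L_2f$. Moreover,
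\[
\mathscr Lf=\sum_{k\ge1}\lambda_{2k}\PP_{2k}f,\qquad
(\mathscr Lf,f)_{L^2}\approx\|\HH^{s/2}(1-\mathbf P)f\|_{L^2}^2 .
\]
Under \eqref{model}, $\mathscr Lf=l^wf$ with the symbol $l$ of Theorem \ref{main}.
\end{theorem}

Theorem \ref{main} is proved in Sections \ref{secM}--\ref{secK2}, Theorem \ref{spec}
in Section \ref{secS}, and Theorem \ref{boltz} in Section \ref{secB}. The appendix
fixes the notation for Hermite functions and evaluates the integrals $\lambda'_k$.

\section{Proof of the results}

\subsection{Collisions at a fixed angle}\label{secM}
With the notation \eqref{rot}, define
\begin{equation}\label{M}
M_\theta f(v)=\int_{\R^d}f(v')\,\mu^{1/2}(v'_*)\,\mu^{1/2}(v_*)\,dv_* .
\end{equation}
We have $M_0=1$, and the substitution $v_*\mapsto-v_*$ shows that
$M_{-\theta}=M_\theta$. Replacing $\theta$ by $\theta-\frac\pi2$ changes $(v',v'_*)$
into $(v'_*,-v')$. Since $\mu(v')\mu(v'_*)=\mu(v)\mu(v_*)$, it follows that
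\[
\mu^{-1/2}G_\theta(\mu,\mu^{1/2}f)=M_\theta f,\qquad
\mu^{-1/2}G_\theta(\mu^{1/2}f,\mu)=M_{\frac\pi2-\theta}f .
\]
The definition \eqref{K} thus reads
\begin{equation}\label{diff}
\K_jf=\int_0^{\pi/4}\beta(\theta)
\big(2M_{\phi_j}-M_{\phi_j+\theta}-M_{\phi_j-\theta}\big)f\,d\theta,\qquad
\phi_1=0,\quad\phi_2=\frac\pi2 .
\end{equation}
For $f\in\Sc(\R^d)$, this integral converges in $\Sc(\R^d)$ for the same reason as
\eqref{K}.

\begin{lemma}\label{mehler}
\emph{(i)} For $|\theta|<\pi$, $M_\theta=m_\theta^w$, where
$m_\theta=(1+t^2)^de^{-2t^2q}$ and $t=\tan\frac\theta2$.

\emph{(ii)} For every $\theta$, $M_\theta=\sum_{k\ge0}(\cos\theta)^k\,\PP_k$, with
the convention $0^0=1$.
\end{lemma}

\begin{proof}
(i) We may assume $\theta\ne0$. As $t\sin\theta=1-\cos\theta$ and
$t(1+\cos\theta)=\sin\theta$, the rotation \eqref{rot} satisfies
\begin{equation}\label{cayley}
v'_*+v_*=\frac{v-v'}t,\qquad v'_*-v_*=t\,(v+v').
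\end{equation}
Take $y=v'$ as the variable in \eqref{M}. The Jacobian is
$|\sin\theta|^{-d}=(1+t^2)^d|2t|^{-d}$, and the parallelogram law gives
$|v_*|^2+|v'_*|^2=\frac12\big(t^{-2}|v-y|^2+t^2|v+y|^2\big)$. Hence
\[
M_\theta f(v)=\int(1+t^2)^d\,e^{-\frac{t^2}2\left|\frac{v+y}2\right|^2}\,
\frac{e^{-|v-y|^2/(8t^2)}}{(8\pi t^2)^{d/2}}\,f(y)\,dy .
\]
The fraction equals $(2\pi)^{-d}\int e^{i(v-y)\cdot\xi}e^{-2t^2|\xi|^2}d\xi$, so
this is \eqref{weyl} with $a=m_\theta$.

(ii) For $z\in\R^d$, let $e_z(v)=\mu^{1/2}(v)e^{z\cdot v-|z|^2/2}$. Then
\[
M_\theta e_z(v)=\mu^{1/2}(v)\int
e^{z\cdot(v\cos\theta-v_*\sin\theta)-|z|^2/2}\mu(v_*)\,dv_*=e_{z\cos\theta}(v).
\]
Applying $\partial_z^\alpha$ at $z=0$ gives
$M_\theta\Psi_\alpha=(\cos\theta)^{|\alpha|}\Psi_\alpha$ for the Hermite functions
\eqref{hermite}. This suffices, because $M_\theta$ is bounded on $L^2$: by the
Cauchy--Schwarz inequality,
$\|M_\theta f\|_{L^2}^2\le\iint|f(v')|^2\mu(v'_*)\,dv_*\,dv=\|f\|_{L^2}^2$.
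\end{proof}

By \eqref{diff} and part (i), $\K_j=l_j^w$ with the real symbols
\begin{equation}\label{lj}
l_j=\int_0^{\pi/4}\beta(\theta)
\big(2m_{\phi_j}-m_{\phi_j+\theta}-m_{\phi_j-\theta}\big)\,d\theta .
\end{equation}
To justify this, recall that for $f,h\in\Sc(\R^d)$, \eqref{weyl} means
$(a^wf,h)_{L^2}=\iint aW\,dv\,d\xi$, where
\[
W(v,\xi)=(2\pi)^{-d}\int f(v+\tfrac y2)\,\overline{h(v-\tfrac y2)}\,
e^{-iy\cdot\xi}\,dy
\]
belongs to $\Sc(\R^{2d})$. Since $|\partial_\theta^2m_\theta|\le C\Lambda^2$ for
$|\theta|\le\frac{3\pi}4$, the integrand in \eqref{lj} is
$O(\theta^2\beta(\theta)\Lambda^2)$, and Fubini's theorem applies.

\subsection{The symbol of $\K_1$}\label{secK1}
Assume \eqref{model}. Put $\tau=\tan^2\frac\theta2$ and $\tau_0=\tan^2\frac\pi8$.
Since $\sin^{-2}\frac\theta2=1+\tau^{-1}$, we have for $\theta>0$
\[
\beta(\theta)\,d\theta=-\tfrac1s\,d\big[(1+\tau^{-1})^s\big]
=(1+\tau)^{s-1}\tau^{-1-s}\,d\tau .
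\]
Let $\kappa(\tau)=(1+\tau)^{s+d-1}e^{2\tau}$ on $[0,\tau_0]$, and $\kappa(\tau)=0$
for $\tau>\tau_0$. Then \eqref{lj} becomes
\begin{equation}\label{laplace}
l_1=2\int_0^{\tau_0}\big((1+\tau)^{s-1}-\kappa(\tau)e^{-2\tau\Lambda}\big)
\frac{d\tau}{\tau^{1+s}}
=-d_0+2\int_0^\infty\big(1-\kappa(\tau)e^{-2\tau\Lambda}\big)\frac{d\tau}{\tau^{1+s}} .
\end{equation}
Indeed, the difference of the two integrals is
\[
\int_0^{\tau_0}\frac{(1+\tau)^{s-1}-1}{\tau^{1+s}}\,d\tau
-\int_{\tau_0}^\infty\frac{d\tau}{\tau^{1+s}}
=\frac1s\Big[\tau^{-s}-(1+\tau^{-1})^s\Big]_0^{\tau_0}-\frac{\tau_0^{-s}}s
=-\frac{d_0}2 .
\]

Write $\kappa(\tau)=1+\sum_{k=1}^N\kappa_k\tau^k+r_N(\tau)$, where the $\kappa_k$ are
the Taylor coefficients at $0$. The bound $|r_N(\tau)|\le C_N\tau^{N+1}$ holds for
\emph{all} $\tau>0$: on $[0,\tau_0]$ by Taylor's formula, and beyond $\tau_0$ because
$r_N$ is a polynomial of degree at most $N$ there. Insert this in \eqref{laplace} and
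use Euler's integrals
\[
\int_0^\infty\frac{1-e^{-2\tau\Lambda}}{\tau^{1+s}}\,d\tau
=\frac{\Gamma(1-s)}s(2\Lambda)^s,\qquad
\int_0^\infty\tau^{p-1}e^{-2\tau\Lambda}\,d\tau=\frac{\Gamma(p)}{(2\Lambda)^p}
\quad(p>0).
\]
We obtain the exact identity
\[
l_1=c_0\Lambda^s-d_0+\sum_{k=1}^Nc_k\Lambda^{s-k}+R_N(\Lambda),\qquad
R_N(\Lambda)=-2\int_0^\infty r_N(\tau)e^{-2\tau\Lambda}\frac{d\tau}{\tau^{1+s}},
\]
with $c_k=-2^{1+s-k}\Gamma(k-s)\kappa_k$, which is \eqref{ck}. For every $j\ge0$,
\[
|R_N^{(j)}(\Lambda)|\le2^{j+1}C_N\int_0^\infty\tau^{N+j-s}e^{-2\tau\Lambda}\,d\tau
=C_{N,j}\,\Lambda^{s-N-1-j}.
\]
By the chain rule, $\partial_{v,\xi}^\gamma[R_N(\Lambda)]$ is a finite sum of terms
$R_N^{(j)}(\Lambda)P_j(v,\xi)$, with $P_j$ a homogeneous polynomial of degree
$2j-|\gamma|$. Hence $R_N(\Lambda)\in\Sy^{s-N-1}$. In the same way
$\Lambda^s\in\Sy^s$. So $l_1$ belongs to $\Sy^s$ and satisfies \eqref{expansion}.

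\subsection{The symbol of $\K_2$}\label{secK2}
For $j=2$, only angles $\phi\in[\frac\pi4,\frac{3\pi}4]$ occur in \eqref{lj}. For
these, $2\tan^2\frac\phi2\ge6-4\sqrt2>\frac13$, so that
$|\partial_\phi^2\partial_{v,\xi}^\gamma m_\phi|\le C_\gamma e^{-q/3}$ for every
$\gamma$. Taylor's formula gives
\[
|\partial_{v,\xi}^\gamma l_2|\le C_\gamma e^{-q/3}
\int_0^{\pi/4}\theta^2\beta(\theta)\,d\theta .
\]
Thus $l_2\in\Sy^{-\infty}$, and Theorem \ref{main} holds with $l=l_1+l_2$.\qed

\subsection{The spectral decomposition}\label{secS}
Apply $\PP_k$ to \eqref{diff} and use Lemma \ref{mehler}(ii). Since
$\cos(\frac\pi2\pm\theta)=\mp\sin\theta$, we find $\PP_k\K_1f=\lambda'_k\PP_kf$ and
$\PP_k\K_2f=-\lambda''_k\PP_kf$. The same lemma gives
$M_\theta=(\sec\theta)^{d/2}e^{-\HH\ln\sec\theta}$ for $|\theta|\le\frac\pi4$, hence
the integral formula for $\K_1$. On this interval $\sin^2\theta\le\frac12$, so
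\begin{equation}\label{decay}
0\le\lambda''_k\le2^{1-k/2}\lambda''_2,
\end{equation}
which is the bound on $\K_2$. For $k\ge2$ we have
$\cos^k\theta+|\sin\theta|^k\le1$, so all the $\lambda_k$ are non-negative. Moreover
$\lambda_0=\lambda_2=0$, and $\lambda_k>0$ for $k\ge3$.

The asymptotic statements follow from \eqref{decay} and Section \ref{secE}, together
with Stirling's formula $k!/\Gamma(k+1-s)=k^s+O(k^{s-1})$. Finally, a real diagonal
operator is self-adjoint on its maximal domain, and the finite Hermite sums form a
core. As $1+\lambda_k\approx1+\lambda'_k\approx(k+\frac d2)^s$, the closures of $\K$
and $\K_1$ have the domain of $\HH^s$ and discrete spectrum. This proves Theorem
\ref{spec}.\qed

\subsection{The radially symmetric Boltzmann operator}\label{secB}

\begin{lemma}\label{radial}
If $d\ge2$ and $f,g\in\Sc(\R^d)$ are radial, then $B_\theta(g,f)=G_{\pm\theta}(g,f)$
for $0\le\theta\le\frac\pi4$. Consequently $Q(g,f)=K(g,f)$.
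\end{lemma}

\begin{proof}
Fix $v$ and $\theta$. Both kinds of collision conserve the energy $|v|^2+|v_*|^2$.
In both, the squared length of the first outgoing velocity has the form
\[
|v|^2\cos^2\theta+|v_*|^2\sin^2\theta+x\sin2\theta .
\]
For the rotation of angle $\pm\theta$, $x=\mp v\cdot v_*$. For the Boltzmann
collision, $x=|v-v_*|\,\omega\cdot v$, as one sees from
\[
|w|^2=\tfrac12\big(|v|^2+|v_*|^2\big)+\tfrac12|v-v_*|\,\sigma\cdot(v+v_*),
\qquad\omega\cdot v_*=\omega\cdot v .
\]
Since $f$ and $g$ are radial, the integrands of $B_\theta$ and $G_{\pm\theta}$ are
the same function $F(|v_*|,x)$, taken at these values of $x$. If $v=0$, then $x=0$
in all cases, so let $v\ne0$.

The projection of $|v-v_*|\,v$ onto the hyperplane $(v-v_*)^\perp$ has the same
length as the projection of $|v|\,v_*$ onto $v^\perp$: both lengths equal the area
of the parallelogram spanned by $v$ and $v_*$. Therefore the mean of
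$F(|v_*|,|v-v_*|\,\omega\cdot v)$ over unit vectors $\omega\perp v-v_*$ equals the
mean of $F(|v_*|,|v|\,e\cdot v_*)$ over unit vectors $e\perp v$. Now integrate in
$v_*$. For each $e$, a rotation of $v_*$ gives
\[
\int F(|v_*|,|v|\,e\cdot v_*)\,dv_*=\int F(|v_*|,\mp v\cdot v_*)\,dv_*
=G_{\pm\theta}(g,f)(v).
\]
This proves the first claim. The second follows by comparing \eqref{Q} and \eqref{K}.
\end{proof}

Let $f$ be radial. The lemma gives $\mathscr L_jf=\K_jf$. Since $\HH$ commutes with
the orthogonal group, each $\PP_kf$ is radial. It vanishes for odd $k$, and $\PP_2f$
is a multiple of $(|v|^2-d)\mu^{1/2}$. Hence $\mathbf Pf=\PP_0f+\PP_2f$, and
\[
(\mathscr Lf,f)_{L^2}=\sum_{k\ge4}\lambda_k\|\PP_kf\|_{L^2}^2
\approx\sum_{k\ge4}\Big(k+\frac d2\Big)^s\|\PP_kf\|_{L^2}^2
=\|\HH^{s/2}(1-\mathbf P)f\|_{L^2}^2 .
\]
The rest of Theorem \ref{boltz} follows from Theorems \ref{spec} and \ref{main}.\qed

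\section{Appendix}

\subsection{The harmonic oscillator}\label{secH}
The Hermite functions
\begin{equation}\label{hermite}
\Psi_\alpha(v)=\frac{\mu^{1/2}(v)}{\sqrt{\alpha!}}\,
\partial_z^\alpha e^{z\cdot v-|z|^2/2}\Big|_{z=0},\qquad\alpha\in\mathbb N^d,
\end{equation}
form an orthonormal basis of $L^2(\R^d)$, and
$\HH\Psi_\alpha=(|\alpha|+\frac d2)\Psi_\alpha$. The range of $\PP_k$ is spanned by
those with $|\alpha|=k$.

\subsection{The size of the eigenvalues}\label{secE}
On $[0,\frac\pi4]$ we have $-\ln\cos\theta\approx\theta^2$, so
$1-\cos^k\theta\approx\min(1,k\theta^2)$ uniformly in $k\ge1$. Suppose that
\eqref{noncut} holds on $(0,\delta]$. The contribution of $|\theta|\le\delta$ to
$\lambda'_k$ is comparable to
\[
k^s\int_0^{\delta\sqrt k}\min(1,u^2)\,u^{-1-2s}\,du\approx k^s,
\]
and the remaining contribution is non-negative and bounded. Thus
$\lambda'_k\approx k^s$.

Under \eqref{model}, the variable $x=1-\cos\theta$ gives
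\[
\lambda'_k=2^{1+s}\int_0^{x_0}\big(1-(1-x)_+^k\big)\frac{dx}{x^{1+s}},\qquad
x_0=2\sin^2\frac\pi8=1-2^{-1/2}.
\]
For $k\ge1$, an integration by parts shows that the same expression taken over
$(0,\infty)$ equals
\[
\frac{2^{1+s}k}s\int_0^1x^{-s}(1-x)^{k-1}\,dx=c_0\frac{k!}{\Gamma(k+1-s)} .
\]
Taken over $(x_0,\infty)$, it equals
$2^{1+s}x_0^{-s}/s+O(2^{-k/2})=d_0+O(2^{-k/2})$. Subtracting and using
\eqref{decay}, we obtain \eqref{exact}.

\end{document}
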